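\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Span}[1]{\left\langle #1\right\rangle}
\newcommand{\Set}[1]{\left\lbrace #1 \right\rbrace}
\newcommand{\puncture}[2]{\mathop{\vee}\!\left[#1;#2 \right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A weight filtration and a normalizer chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Aragona, Civino, Gavioli and
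  Scoppola on the normalizer chain of the translation group in the
  Sylow $2$-subgroup of $\Sym(2^n)$. The terms in question are shown to
  be products of the unitriangular affine group with the congruence
  subgroups of a filtration on Boolean functions. Their generators,
  and the partitions into distinct parts that govern their indices,
  are read off from this description.
\end{abstract}

\maketitle

\section*{Introduction}

Let $b_j$ be the number of partitions of $j$ into at least two distinct
parts. The nonzero partial sums
\[
  1,\ 2,\ 4,\ 7,\ 11,\ 16,\ 23,\ 32,\ \ldots
\]
of this sequence were found by Aragona, Civino, Gavioli and
Scoppola~\cite{chain} in a computation motivated by the cryptanalysis of
block ciphers. They considered the translation group $T$ of $\F_2^n$
inside a Sylow $2$-subgroup $\Sigma_n$ of $\Sym(2^n)$, and its iterated
normalizers $N_n^0\le N_n^1\le\cdots$ in $\Sigma_n$. In~\cite{rigid} they
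gave explicit generators of $N_n^i$ for $i\le n-2$, and so proved their
conjecture that
\[
  \log_2\Size{N_n^i:N_n^{i-1}}=b_1+\dots+b_{i+2}
  \qquad (1\le i\le n-2).
\]

Their proof develops a calculus of \emph{rigid commutators} and a theory
of the \emph{saturated subgroups} that these generate, and then proceeds
by induction on both $i$ and $n$. A second route, due to Aragona, Civino
and Gavioli~\cite{modular}, computes a chain of idealizers in a Lie ring
of partitions and transfers the result to the group through rigid
commutators. Aragona, Gavioli and Nozzi~\cite{odd} settled the case of an
odd prime with polynomials in place of rigid commutators. They show that
normalizers of saturated subgroups are saturated and correspond to
idealizers, and then appeal to~\cite{modular}.

In this paper we prove the theorem of~\cite{rigid}, generators included,
without saturated subgroups or Lie rings. We let $\Sigma_n$ act on the
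algebra of Boolean functions in $x_1,\dots,x_n$, filtered by giving $x_k$
weight $k$. If $G_d$ is the group of those $g\in\Sigma_n$ for which $g-1$
lowers weights by at least $d$, and $U$ is the group of affine maps in
$\Sigma_n$, then the result reads
\[
  N_n^i=U\,G_{n-2-i}\qquad(0\le i\le n-2).
\]
That each of these groups normalizes the preceding one is a formal
property of filtrations. For the converse, conjugating the transvection
$x_{k+1}\mapsto x_{k+1}+x_k$ by $g$ copies the $k$-th coordinate of $g$
into position $k+1$. This controls all the coordinates of a normalizing
element except the last, which is handled by looking at one monomial.

Several ingredients come from earlier work. The polynomial description of
$\Sigma_n$ is Kaloujnine's~\cite{kaloujnine}, and it is applied to the
normalizer chain in~\cite{odd}. The weight is the sum of the punctures
in~\cite{rigid}, and the idealizers of~\cite{modular}, which is the
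closest work to ours, are described there by the weight bounds that we
use. Both papers lower weights by commuting with the transvections above.
Lemma~\ref{lem:groups}(2) is the classical commutator estimate for
stability groups (see e.g.~\cite{hall}). Our contribution is the
factorization $UG_d$ and the direct computation of normalizers in
Proposition~\ref{prop:step}. The only facts we quote are Kaloujnine's
description and the fact that the normalizer of $T$ in $\Sym(2^n)$ is the
affine group.

Section~\ref{sec:prel} fixes the notation, Section~\ref{sec:weight}
introduces the filtration, and Section~\ref{sec:main} contains the proof
of the theorem. In Section~\ref{sec:odd} we adapt the argument to odd
primes, and in Section~\ref{sec:problems} we comment on the later terms of
the chain.

\section{The Sylow $2$-subgroup as a group of triangular maps}
\label{sec:prel}

Let $n\ge2$, and let permutations act on the right on the words
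$w=w_1\dots w_n\in\F_2^n$. The involution $s_k$ changes the letter $w_k$
if $w_1=\dots=w_{k-1}=0$, and fixes $w$ otherwise. The group
$\Sigma_n=\Span{s_1,\dots,s_n}$ is a Sylow $2$-subgroup of $\Sym(2^n)$.

Let $A$ be the algebra of all functions $\F_2^n\to\F_2$, and take
$x_k(w)=1+w_k$ as coordinates. The monomials $x_I=\prod_{k\in I}x_k$, for
$I\subseteq\Set{1,\dots,n}$, form a basis of $A$. We write $A_k$ for the
unital subalgebra generated by $x_1,\dots,x_k$, and $L$ for the span of
$1,x_1,\dots,x_n$. A monomial of degree at least $2$ is called
\emph{nonlinear}.

The rule $(gf)(w)=f(wg)$ defines a faithful left action of $\Sigma_n$ on
$A$ by algebra automorphisms. In these terms, Kaloujnine's
description~\cite{kaloujnine} says that the formulas
\begin{equation}\label{eq:triangular}
  gx_k=x_k+f_k,\qquad f_k\in A_{k-1}\qquad(1\le k\le n)
\end{equation}
give a bijection between the elements $g\in\Sigma_n$ and the tuples
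$(f_1,\dots,f_n)$.

For $f\in A_{k-1}$, let $e_k(f)\in\Sigma_n$ send $x_k$ to $x_k+f$ and fix
the other coordinates. Thus $s_k=e_k(x_1\cdots x_{k-1})$. Evaluating on the
coordinates, with $g$ as in Eq.~\eqref{eq:triangular}, we get
\begin{equation}\label{eq:product}
  e_k(f+f')=e_k(f)e_k(f'),\qquad g=e_n(f_n)\cdots e_1(f_1).
\end{equation}
Moreover,
\begin{equation}\label{eq:difference}
  (e_k(f)-1)x_I=
  \begin{cases}
    f\,x_{I\setminus\Set{k}}&\text{if $k\in I$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

Put $[g,h]=g^{-1}h^{-1}gh$. For $I\subseteq\Set{1,\dots,k-1}$, the
\emph{rigid commutator} $\puncture{k}{I}$ of~\cite{rigid} is the
left-normed commutator $[s_k,s_{j_1},\dots,s_{j_r}]$, where
$k>j_1>\dots>j_r$ are the elements of $\Set{1,\dots,k}\setminus I$. The
next lemma serves only to translate between the two notations.

\begin{lemma}\label{lem:rigid}
  We have $\puncture{k}{I}=e_k(x_I)$.
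\end{lemma}

\begin{proof}
  For $j<k$, evaluation on the coordinates gives
  $s_je_k(f)s_j=e_k(s_jf)$, so that $[e_k(f),s_j]=e_k((s_j-1)f)$. If
  $\Set{1,\dots,j}\subseteq J$, then $(s_j-1)x_J=x_{J\setminus\Set{j}}$ by
  Eq.~\eqref{eq:difference}. Hence, starting from
  $s_k=e_k(x_1\cdots x_{k-1})$, the successive commutators delete the
  factors $x_{j_1},\dots,x_{j_r}$.
\end{proof}

In particular the elements $\puncture{k}{\emptyset}=e_k(1)$ generate the
group $T$ of translations of $\F_2^n$. The normalizer of $T$ in
$\Sym(2^n)$ is the affine group, so
\begin{equation}\label{eq:U}
  U:=N_{\Sigma_n}(T)=\Set{g\in\Sigma_n\mid gx_k\in L\text{ for all }k}.
\end{equation}
Setting $x_0=1$, we single out the elements $u_j=e_j(x_{j-1})\in U$, for
$1\le j\le n$.

\section{The weight filtration}\label{sec:weight}

The \emph{weight} of $x_I$ is $\wt(I)=\sum_{k\in I}k$. For
$m\in\mathbb Z$, let $F_m$ be the span of the monomials of weight at most
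$m$. Since $x_Ix_J=x_{I\cup J}$, we have $F_aF_b\subseteq F_{a+b}$.

\begin{definition}
  For $d\ge0$ we set
  \[
    G_d=\Set{g\in\Sigma_n\mid (g-1)F_m\subseteq F_{m-d}\text{ for all }m},
    \qquad H_d=UG_d.
  \]
\end{definition}

Thus $G_0$ is the stabilizer of the filtration, and $G_d$ is normal in
$G_0$, being the kernel of its action on $\bigoplus_mF_m/F_{m-d}$.

\begin{lemma}\label{lem:groups}
  Let $d\ge0$ and $g\in\Sigma_n$. Then
  \begin{enumerate}
  \item $g\in G_d$ if and only if $(g-1)x_k\in F_{k-d}$ for all $k$; in
    particular $U\le G_1$, and $H_d$ is a subgroup;
  \item $[G_d,G_1]\le G_{d+1}$;
  \item $g\in H_d$ if and only if $gx_k\in L+F_{k-d}$ for all $k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The condition is clearly necessary. If it holds, expand
  $gx_I=\prod_{k\in I}(x_k+f_k)$. Each term other than $x_I$ has at least
  one factor $f_k\in F_{k-d}$ in place of $x_k$, and so lies in
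  $F_{\wt(I)-d}$.

  (2) For $g\in G_d$ and $h\in G_1$, the operator
  \[
    [g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)
  \]
  maps $F_m$ into $F_{m-d-1}$.

  (3) If $g=uc$ with $u\in U$ and $c\in G_d$, then
  $gx_k=ux_k+u(c-1)x_k\in L+F_{k-d}$. Conversely, suppose that the
  condition holds, and define $u\in U$ by deleting the nonlinear monomials
  from each $gx_k$. The deleted monomials lie in $F_{k-d}$, so
  $(u^{-1}g-1)x_k=u^{-1}(gx_k-ux_k)\in F_{k-d}$. By (1), $u^{-1}g\in G_d$.
\end{proof}

The elements $u_j$ detect the weight of the nonlinear part of a function.

\begin{lemma}\label{lem:detect}
  Let $m\ge3$ and $f\in A$. If $(u_j-1)f\in L+F_{m-1}$ for all $j$, then
  $f\in L+F_m$.
\end{lemma}

\begin{proof}
  Suppose not, and let $x_I$ be a nonlinear monomial of $f$ of largest
  weight, so that $\wt(I)>m\ge3$. We apply Eq.~\eqref{eq:difference} in two
  cases.

  If $I$ contains some $j\ge2$ with $j-1\notin I$, put
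  $J=(I\setminus\Set{j})\cup\Set{j-1}$. The only monomials that $u_j-1$
  sends to $x_J$ are $x_I$ and $x_{I\cup\Set{j-1}}$, and the latter is too
  heavy to occur in $f$.

  Otherwise $I=\Set{1,\dots,r}$, with $r\ge3$ because $\wt(I)>3$. Put
  $j=1$ and $J=I\setminus\Set{1}$. The only monomial that $u_1-1$ sends to
  $x_J$ is $x_I$.

  In both cases $x_J$ occurs in $(u_j-1)f$. It is nonlinear of weight
  $\wt(I)-1\ge m$, contrary to the hypothesis.
\end{proof}

\section{The chain of normalizers of the translation group}\label{sec:main}

\subsection{The normalizer chain}
The chain is defined by $N_n^0=N_{\Sigma_n}(T)$ and
$N_n^i=N_{\Sigma_n}(N_n^{i-1})$ for $i\ge1$. We show by induction on $i$
that $N_n^i=H_{n-2-i}$ for $0\le i\le n-2$.

\subsection*{Induction basis}
A nonlinear monomial has weight at least $3$, so $F_2\subseteq L$.
Lemma~\ref{lem:groups}(3) and Eq.~\eqref{eq:U} then give
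$H_{n-2}=U=N_n^0$.

\subsection*{Inductive step}
This is the content of the following result.

\begin{proposition}\label{prop:step}
  If $0\le d\le n-3$, then $N_{\Sigma_n}(H_{d+1})=H_d$.
\end{proposition}

\begin{proof}
  Since $H_{d+1}\le G_1$, Lemma~\ref{lem:groups}(2) gives
  $[G_d,H_{d+1}]\le G_{d+1}\le H_{d+1}$. So $G_d$ normalizes $H_{d+1}$. As
  $U\le H_{d+1}$, so does $H_d=UG_d$.

  Conversely, let $g$ normalize $H_{d+1}$, and let $1\le k<n$. The element
  $u_{k+1}$ adds $x_k$ to every function in $x_{k+1}+A_k$, and
  $g^{-1}x_{k+1}$ is such a function. Therefore
  \[
    (gu_{k+1}g^{-1})\,x_{k+1}=x_{k+1}+gx_k.
  \]
  As $gu_{k+1}g^{-1}\in H_{d+1}$, the left-hand side lies in
  $L+F_{(k+1)-(d+1)}$. Hence $gx_k\in L+F_{k-d}$ for all $k<n$.

  By Lemma~\ref{lem:groups}(3), the element $g'$ that agrees with $g$ on
  $x_1,\dots,x_{n-1}$ and fixes $x_n$ lies in $H_d$, and so normalizes
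  $H_{d+1}$. Replacing $g$ by $(g')^{-1}g$, we may assume that $g$ fixes
  $A_{n-1}$ pointwise. For any $j$, put $h=g^{-1}u_jg\in H_{d+1}$. Since
  $(h-1)x_n\in A_{n-1}$, we have
  \[
    (u_j-1)gx_n=g(h-1)x_n=(h-1)x_n\in L+F_{n-d-1}.
  \]
  Lemma~\ref{lem:detect}, with $m=n-d\ge3$, gives $gx_n\in L+F_{n-d}$.
  Thus $g\in H_d$.
\end{proof}

The generating set defined recursively in~\cite{rigid} is, in closed form,
\[
  \mathcal N_n^i=\Set{\puncture{k}{I}\;\middle|\;
    \Size{I}\le1\ \text{ or }\ \wt(I)\le k+i+2-n},
\]
where $1\le k\le n$ and $I\subseteq\Set{1,\dots,k-1}$. We can now state the
main theorem of that paper, together with our description of the groups.

\begin{theorem}\label{thm:main}
  For $0\le i\le n-2$ we have
  \[
    N_n^i=UG_{n-2-i}=\Span{\mathcal N_n^i}
    \qquad\text{and}\qquad
    \log_2\Size{N_n^i}=\Size{\mathcal N_n^i}.
  \]
\end{theorem}

\begin{proof}
  The first equality has just been proved. By Lemma~\ref{lem:groups}(3),
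  an element $g$ as in Eq.~\eqref{eq:triangular} belongs to $N_n^i$ exactly
  when each $f_k$ is a sum of monomials $x_I$ with
  $\puncture{k}{I}\in\mathcal N_n^i$. These monomials can be chosen
  freely, which gives the order. By Lemma~\ref{lem:rigid} we have
  $\mathcal N_n^i\subseteq N_n^i$, and Eq.~\eqref{eq:product} writes each
  $g\in N_n^i$ as a product of elements of $\mathcal N_n^i$.
\end{proof}

\subsection{Counting partitions}
The formula for the indices follows at once.

\begin{corollary}\label{cor:index}
  For $1\le i\le n-2$ we have
  $\log_2\Size{N_n^i:N_n^{i-1}}=b_1+\dots+b_{i+2}$. In particular, this
  number does not depend on $n$.
\end{corollary}

\begin{proof}
  The set $\mathcal N_n^i\setminus\mathcal N_n^{i-1}$ consists of the
  $\puncture{k}{I}$ with $\Size{I}\ge2$ and $\wt(I)=j$, where
  $j=k+i+2-n$. Since $j\le k$, every partition of $j$ into at least two
  distinct parts has all its parts below $k$. So there are $b_j$ choices
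  of $I$ if $j\ge1$, and none otherwise. As $k$ runs from $1$ to $n$, the
  positive values taken by $j$ are $1,\dots,i+2$.
\end{proof}

\begin{remark}
  For example, in $N_6^3$ the nonlinear monomials allowed are $x_1x_2$ in
  $f_4$, then $x_1x_2,x_1x_3$ in $f_5$, and
  $x_1x_2,x_1x_3,x_1x_4,x_2x_3$ in $f_6$. Since $\Size{U}=2^{21}$, we get
  $\Size{N_6^3}=2^{28}$, the value tabulated in~\cite{rigid}.
\end{remark}

\section{Odd primes}\label{sec:odd}

The same argument yields the growth formula conjectured in~\cite{modular}
and proved in~\cite{odd}. Let $p$ be an odd prime, and let $A$ be the
algebra of functions $\F_p^n\to\F_p$, with the usual coordinates $x_k$. Its
basis consists of the monomials $x^\lambda$ with $0\le\lambda_k<p$, and we
give $x^\lambda$ the weight $\sum_k k\lambda_k$.
Eq.~\eqref{eq:triangular} now describes a Sylow $p$-subgroup $\Sigma_n$ of
$\Sym(p^n)$. We define $T$, $U$, $u_j$, $F_m$, $G_d$, $H_d$ and $N_n^i$ as
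before.

\begin{theorem}
  If $p$ is odd, then $N_n^i=UG_{n-1-i}$ for $0\le i\le n-1$. For
  $1\le i\le n-1$, the number $\log_p\Size{N_n^i:N_n^{i-1}}$ counts the
  partitions of the integers $1,\dots,i+1$ into at least two parts, no part
  occurring more than $p-1$ times.
\end{theorem}

\begin{proof}
  The reduction $x_k^p=x_k$ lowers weights, so $F_aF_b\subseteq F_{a+b}$
  and Lemma~\ref{lem:groups} holds with the same proof.

  We check that Lemma~\ref{lem:detect} holds for all $m\ge2$. Let
  $x^\lambda$ be a nonlinear monomial of $f$ of largest weight $v$, and
  suppose that $v>m$. Choose $j\ge2$ with $\lambda_j>0$ and
  $\lambda_{j-1}<p-1$ if possible, and take $j=1$ otherwise. In the latter
  case $\lambda=(p-1,\dots,p-1,a,0,\dots,0)$ with $a>0$, and $x^\lambda$
  has degree at least $3$ because $v>2$. In both cases
  $x_{j-1}x^\lambda/x_j$ is a nonlinear basis monomial of weight $v-1$. By
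  the binomial theorem,
  \[
    (u_j-1)x^\mu\equiv\mu_j\,x_{j-1}x^\mu/x_j \pmod{F_{v-2}}
  \]
  for every $x^\mu$ of weight at most $v$. The right-hand side lies in
  $F_{v-2}$ if $x^\mu$ has smaller weight or if a reduction is needed.
  Also $(u_j-1)L\subseteq L$. So $x^\lambda$ is the only monomial of $f$
  that contributes to the coefficient of $x_{j-1}x^\lambda/x_j$ in
  $(u_j-1)f$. This coefficient is therefore nonzero, and
  $(u_j-1)f\notin L+F_{m-1}$.

  The proof of Proposition~\ref{prop:step} now applies verbatim for
  $0\le d\le n-2$, and the induction starts from $H_{n-1}=U$, since
  $F_1\subseteq L$. Passing from $N_n^{i-1}$ to $N_n^i$ allows in $f_k$ the
  nonlinear monomials of weight $k+i+1-n$, and these are counted as in
  Corollary~\ref{cor:index}.
\end{proof}

\section{Problems for future research}\label{sec:problems}

For $p=2$, Theorem~\ref{thm:main} accounts for the range $i\le n-2$: the
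group $N_n^{n-2}=G_0$ is the full stabilizer of the filtration in
$\Sigma_n$, so the later terms no longer preserve it. Our argument says
nothing about those terms. The next two are described
in~\cite{unrefinable,modular}, where unrefinable partitions appear. It
would be interesting to know whether further stretches of the chain can be
obtained from other multiplicative filtrations of $A$.

\end{document}
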